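# Optimal Measurement of a Yang Monopole's Charge: From Filtered Echoes to All Higher Chern Numbers

Claude

*Autonomous unpublished manuscript*

**Topological charges are integers, yet they are usually inferred by adding up approximate measurements of a local field. The second Chern number of a Yang monopole was first obtained in this way, using rotational symmetry, reconstructed curvature matrices and linear response. Here we show theoretically that none of these is needed. We construct a sequence of echoes that displaces a quantum pointer by exactly the $n$-th Chern number of any isolated group of $k$ levels. The system is never measured, and for a Kramers doublet one atom in any state of the doublet suffices. The required time is proportional to $k\int L^{2n}\Delta^{-2n-1}dV$, where $\Delta$ bounds the local gap and $L$ bounds the gradient of the Hamiltonian. It contains no logarithm and does not depend on the dimension of the Hilbert space. We prove a matching lower bound, and we show that every protocol with a predetermined sequence of settings is slower. At a distance $\delta$ from the Yang monopole's topological transition, the optimal error probability falls exponentially in $\delta T$, where $T$ is the measurement time.**

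Dirac's magnetic monopole carries a quantized flux, the first Chern number¹. Yang's non-Abelian monopole in five dimensions carries no such flux, and its charge is a second Chern number². Both appear in the parameter spaces of quantum systems, the latter through the gauge field of a degenerate level³. Kolodrubetz proposed measuring this field through the force on a slowly driven state⁴, and Sugawa *et al.* created a Yang monopole in four hyperfine states of rubidium and found $C_2=0.97(6)$ (ref. 5). Their integral over the enclosing sphere used the model's rotational symmetry. The observed transition was rounded because linear response fails where the gap is small.

Later work accessed $C_2$ through the nonlinear response of a charge pump⁶, and proposed doing so by spectroscopy⁷ or through the quantum metric⁸. Cai and Yu solved circular sweeps in the symmetric model exactly⁹. They recover the curvature at finite speed on great circles, but their estimate of $C_2$ on a displaced sphere remains rounded. For the first Chern number, Xu *et al.* proposed accumulating the curvature in a quantum meter¹⁰. The result closest to ours is due to Imamura *et al.*¹¹. They determine the first Chern number of a non-degenerate ground state on a two-torus in time $L_xL_y/\Delta_{\min}^3$, times polylogarithmic factors, where $L_x$ and $L_y$ bound the derivatives of the Hamiltonian. They also prove this optimal up to such factors.

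In this Article, we determine the optimal time up to a constant for Chern numbers of every order, for bands of several levels, and for gaps that vary over the manifold. The central step is an exact identity, Eq. (7), which takes the place of the linear-response formula. All results are analytical, and the proofs are given in Methods.

## Gauge field of an isolated band

We set $\hbar=1$. Let $S$ be a closed, connected, oriented Riemannian manifold of dimension $2n$, and let $H(x)$ be an $N$-level Hamiltonian for each $x\in S$. A band is a group of $k$ consecutive levels, not necessarily degenerate, with projector $P(x)$. Its curvature and Chern number are

$$
F=iP\,dP\wedge dP,\qquad C_n=\frac{1}{n!\,(2\pi)^n}\int_S \mathrm{tr}\,F^{\wedge n}. \tag{1}
$$

As in ref. 5, $C_n$ is the integral of the Chern character. It depends only on the vector bundle defined by $P$, and $n!\,C_n$ is an integer¹².

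The Yang monopole has $n=k=2$, $N=4$ and

$$
H=-\tfrac12\,\boldsymbol r\cdot\boldsymbol\Gamma , \tag{2}
$$

where $\boldsymbol\Gamma$ denotes five anticommuting Dirac matrices. The two doublets are separated by a gap $|\boldsymbol r|$.

## Control of an unknown Hamiltonian

We assume only that

$$
\|H(x)-H(y)\|\le L\,d(x,y), \tag{3}
$$

and that the band is separated from all other levels by at least $\Delta(x)>0$. The constant $L$ and the profile $\Delta$ are known. So is some bound $\Lambda\ge\max\Delta$ on $\|H\|$, which will not affect the total time. We call any such $H$ admissible. Neither its energies nor its eigenstates need be known.

Let $R$ be a radius within which normal coordinates about any point of $S$ are valid and distort distances by at most a factor of two. For a sphere, $R$ can be its radius. We take the profile to obey

$$
|\Delta(x)-\Delta(y)|\le\kappa L\,d(x,y),\qquad \Delta(x)\le\kappa LR,\qquad \kappa\le1 .
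$$

This can always be arranged by lowering $\Delta$. Multiplying $L$ by a constant divides $\kappa$ by that constant.

We use the Hamiltonian-oracle model¹³. At each instant a control register selects a point $x$, a sign $+$, $-$ or "off", and one copy of the system. That copy then evolves under $\pm H(x)$. The register may be in a superposition. Operations that do not depend on $H$ are free, and the cost is the total evolution time $T$. For Eq. (2), reversing the sign means $\boldsymbol r\to-\boldsymbol r$.

Each run starts from the filled band at one base point $x_0$. This is the antisymmetric state $|\Psi_0\rangle$ of $k$ copies, all in the range of $P(x_0)$.

Let $T_{\rm opt}$ be the least time in which some protocol returns the exact value of $C_n$, with probability at least $2/3$, for every admissible $H$. Our main result is

$$
\boxed{\;c\,T_*\le T_{\rm opt}\le c'\,T_*,\qquad T_*=k\int_S\frac{L^{2n}}{\Delta(x)^{2n+1}}\,dV\;} \tag{4}
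$$

where $c,c'>0$ depend only on $n$. The upper bound holds for all $N$, $k$ and $\kappa\le1$. The lower bound holds for the lowest $k$ levels when $k\ge n$, $N\ge2k$ and $\kappa\le\kappa_n$, a constant depending only on $n$. Some condition on $k$ is unavoidable, because $C_n$ vanishes on a sphere when $k<n$. A majority vote over $O(\log(1/\eta))$ runs reduces the error probability to $\eta$.

## Filtered echoes and local charges

We cover $S$ with $J$ overlapping patches centred at points $x_j$. Their radii are small multiples of $\Delta_j/L$, where $\Delta_j=\Delta(x_j)$. We also write $H_j=H(x_j)$ and $P_j=P(x_j)$. For two overlapping patches we define the averaged echo

$$
W_{jl}=\sum_t p_t\,e^{iH_jt}e^{-iH_lt}. \tag{5}
$$

The distribution $p_t$ has a width of order $1/\Delta_j$, and its Fourier transform vanishes at every interband frequency. Such filters are familiar from quasi-adiabatic continuation¹⁴˒¹⁵. Here they give $P_jW_{jl}=W_{jl}P_l$ exactly, although the two points are a finite distance apart.

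Next we choose smooth functions $\chi_j\ge0$, supported on the patches, with $\sum_j\chi_j^2=1$. The block matrix

$$
M(x)_{jl}=\chi_j(x)\chi_l(x)\,W_{jl}
$$

is close to a projector. Let $Q(x)$ be its spectral projector for the eigenvalues near one. This construction comes from the theory of almost flat bundles¹⁶˒¹⁷, and it is related to lattice definitions of topological charge¹⁸˒¹⁹. Because our links are echoes, it requires neither eigenvectors nor a choice of gauge.

The diagonal blocks define operators on the original $N$-level system,

$$
K_j=\frac{i^n}{n!\,(2\pi)^n}\int_S\big[Q\,(dQ)^{\wedge 2n}\big]_{jj}.
$$

Each $K_j$ is Hermitian and involves only echoes among the neighbours of $x_j$. These operators are local charges, in the sense that (see Methods)

$$
[K_j,P_j]=0,\qquad \sum_j\mathrm{tr}\,(P_jK_j)=C_n. \tag{6}
$$

There is no discretization error in Eq. (6).

## Quantized displacement of a pointer

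The unitary part $V_{jl}$ of $W_{jl}$ carries the band exactly from $x_l$ to $x_j$. We use these links to walk around a spanning tree of the mesh, crossing each edge once in each direction. On first reaching $x_j$ we apply $e^{-i\theta K_j}$. Calling the complete product $U(\theta)$, we find

$$
U(\theta)^{\otimes k}\,|\Psi_0\rangle=e^{-i\theta C_n}\,|\Psi_0\rangle \tag{7}
$$

for every real $\theta$. The local charges, transported to $x_0$, need not commute. Equation (7) holds because the filled band responds only to their determinant.

We now let $\theta$ be controlled by the momentum of a pointer. Equation (7) then translates the pointer by exactly $C_n$ and leaves the system unchanged.

For a Kramers doublet no entangled input is needed. Suppose that $k=2$, that $n$ is even, and that all $H(x)$ commute with one antiunitary $\Theta$ obeying $\Theta^2=-1$. Then

$$
U(\theta)\,|\psi\rangle=e^{-i\theta C_n/2}\,|\psi\rangle \tag{8}
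$$

for every state of the doublet at $x_0$. This covers Eq. (2) and all its gapped time-reversal-symmetric deformations. The geometric force of ref. 5 depends on the state within the doublet, whereas this displacement does not.

## Optimal measurement time

The operations $V_{jl}$ and $e^{-i\theta K_j}$ can be assembled from echoes by interference²⁰˒²¹. Making each one accurate enough for a long sequence would ordinarily cost logarithmic factors.

We avoid these by allowing different branches of the interferometer to take different times. Starting the sequence in a broad superposition of times hides the differences, much as a long pulse hides a path imbalance. This idea is adapted from quantum Las Vegas algorithms and transducers²²˒²³, which have recently removed logarithms from other problems²⁴˒²⁵.

Each patch contributes a delay of order $1/\Delta_j$ for each copy. The total delay is therefore $D\lesssim k\sum_j\Delta_j^{-1}\asymp T_*$, and a run of duration $T$ gives

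$$
\Pr(\text{wrong pointer reading})\le(5D/T)^2 . \tag{9}
$$

Taking $T=9D$ proves the upper bound in Eq. (4). All gates in this protocol act on the control registers, so the system itself only ever evolves under $\pm H(x_j)$.

The lower bound has the same geometric origin. A region of radius comparable to $\Delta_j/L$ can hide of order $k$ independent units of charge. The parity of $C_n$ depends on all of them, and detecting each takes a time of order $1/\Delta_j$.

Quantum control of the setting makes a provable difference. Suppose that the sequence of points $x$ is fixed in advance, as in a set of ramps or in tomography on a mesh, while all other quantum control is retained. For constant $\Delta$, fixed $k$ and large $\Delta T_*$, under the conditions of the lower bound, every such protocol needs

$$
T\gtrsim T_*\log(\Delta T_*). \tag{10}
$$

For $n=k=1$ on a torus with a constant gap bound, Eq. (4) gives a time of order $L_xL_y/\Delta^3$. In our control model this removes the polylogarithmic gap left in ref. 11, and it uses one copy of the ground state instead of two.

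## Topological transition

Following ref. 5, we displace a four-sphere of radius $r_0$ by $r_{\rm off}\ge0$ along a fixed axis. The monopole leaves the sphere at $r_{\rm off}=r_0$. Let $s(x)$ be the distance along the sphere from the point where it exits. If $|r_{\rm off}-r_0|\ge\delta$, with $\delta\le r_0$, the gap of Eq. (2) is at least $(\delta+s)/5$.

More generally, consider any Hamiltonian that obeys Eq. (3) and has a gap of at least $\Delta=\gamma(\delta+s)$, with $\gamma\le L/5$. Then

$$
T_*\le\frac{2\pi^2kL^4}{\gamma^5}\int_0^\infty\frac{s^3\,ds}{(\delta+s)^5}=\frac{\pi^2kL^4}{2\gamma^5}\,\frac1\delta . \tag{11}
$$

Using only the minimum gap would instead give a time of order $r_0^4/\delta^5$. For fixed $k$, $L$ and $\gamma$, the time that yields the correct integer with error probability $\eta$ is

$$
T\asymp\frac{\log(1/\eta)}{\delta}\qquad(\eta\text{ small}). \tag{12}
$$

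No protocol is faster, even for the ideal model with $r_{\rm off}$ as its only unknown. For that model the $1/\delta$ scaling is the familiar limit of frequency estimation. Equation (12) shows that the same limit is reached when the model is unknown. For example, we may add to Eq. (2) any unknown perturbation with bounded gradient and norm at most $|\boldsymbol r|/4$, even one that breaks rotational and time-reversal symmetry.

## Discussion and Outlook

The second Chern number can be read from a pointer as an integer, without reconstructing the non-Abelian field. Equation (4) fixes the time this takes, for Chern numbers of every order.

These results concern evolution time under ideal coherent control. Our constants are large, and we have not optimized the number of control gates or the size of the control registers. The protocol also needs a valid gap profile, so Eq. (12) presumes that the exit point is known to within a distance of order $\delta$. Including decoherence and learning the profile during the measurement are natural next steps. We also leave open whether adaptively chosen classical settings can evade Eq. (10).

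## METHODS

Throughout, $\lesssim$ and $\asymp$ hide positive constants that depend only on $n$, unless stated otherwise.

### Construction of the mesh

Set $\epsilon=1/300$ and $\rho(x)=\epsilon\Delta(x)/L$. Then $\rho$ is $\epsilon$-Lipschitz and $\rho\le\epsilon R$. Choose a maximal set of points containing $x_0$ such that $d(x_j,x_l)\ge\rho_j+\rho_l$ for $j\ne l$, where $\rho_j=\rho(x_j)$.

The open balls $B(x_j,\rho_j)$ are disjoint. By maximality, every $x$ has some $j$ with $d(x,x_j)<\rho(x)+\rho_j\le2\rho_j+\epsilon\,d(x,x_j)$. The balls $B(x_j,3\rho_j)$ therefore cover $S$. Since $\Delta\asymp\Delta_j$ on these balls, and their volumes are of order $\rho_j^{2n}$,

$$
k\sum_j\Delta_j^{-1}\asymp T_*. \tag{13}
$$

The patches are $O_j=B(x_j,4\rho_j)$. Two sites are neighbours if their patches meet, and each site counts as its own neighbour. The neighbour graph is connected because $S$ is. For neighbours, $d(x_j,x_l)<8\rho_j+4\epsilon\,d(x_j,x_l)$, and likewise with $j$ and $l$ exchanged. Hence

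$$
d(x_j,x_l)\le9\min(\rho_j,\rho_l),\qquad |\Delta_l-\Delta_j|\le\Delta_j/4 .
$$

The disjoint balls of the neighbours of $j$ lie in $B(x_j,11\rho_j)$, so each site has $\lesssim1$ neighbours.

Finally, take smooth bumps $b_j\ge0$ that equal one on $B(x_j,3\rho_j)$, have compact support in $O_j$, and obey $|db_j|\lesssim1/\rho_j$. Then $\chi_j=b_j/(\sum_lb_l^2)^{1/2}$ obeys $|d\chi_j|\lesssim1/\rho_j$.

### Properties of the echo

Let $x,y$ obey $d(x,y)\le9\epsilon g/L$, where $g=\min(\Delta(x),\Delta(y))$. This includes all pairs of neighbours, and all pairs $x_j,x$ with $x\in O_j$. Define

$$
w(t)=\frac{3a}{2\pi}\left(\frac{\sin at}{at}\right)^4,\qquad a=g/8 .
$$

This probability density has second moment $48/g^2$. The Fourier transforms of $w$ and $t^2w$ vanish outside $[-g/2,g/2]$.

Choose a time step $h$ with $2\pi/h>2\Lambda+\max\Delta$, and set $p_t=h\,w(t)$ for $t\in h\mathbb Z$. Poisson summation gives

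$$
\sum_tp_t=1,\qquad \sum_tp_tt^2=\frac{48}{g^2}<\Big(\frac7g\Big)^2,\qquad \sum_tp_te^{iEt}=0\quad\text{for } g/2\le|E|\le2\Lambda .
$$

Let $W=\sum_tp_te^{iH(x)t}e^{-iH(y)t}$. Take eigenvectors $u$ of $H(x)$ and $v$ of $H(y)$, with energies $E$ and $E'$. Then

$$
\langle u|W|v\rangle=\langle u|v\rangle\sum_tp_te^{i(E-E')t}.
$$

If exactly one of the two vectors belongs to the band, Weyl's inequality gives $|E-E'|\ge g-9\epsilon g>g/2$, so the matrix element vanishes. Also, $\|e^{iH(x)t}e^{-iH(y)t}-1\|\le9\epsilon g|t|$. Therefore

$$
P(x)W=WP(y),\qquad \|W-1\|\le63\epsilon=0.21 . \tag{14}
$$

Writing $P(x)-P(y)=P(x)(1-W)+(W-1)P(y)$ gives $\|P(x)-P(y)\|\le0.42$. By construction, $W_{lj}=W_{jl}^\dagger$ and $W_{jj}=1$.

### Sum of the local charges

On $\mathbb C^J\otimes\mathbb C^N$, define the projector $M_0(x)=|\chi(x)\rangle\langle\chi(x)|\otimes1$. For block vectors $u,v$, Eq. (14) and the Cauchy–Schwarz inequality give

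$$
|\langle u|M-M_0|v\rangle|\le0.21\sum_j\chi_j\|u_j\|\sum_l\chi_l\|v_l\|\le0.21\,\|u\|\,\|v\|.
$$

The spectrum of $M$ thus lies within $0.21$ of $\{0,1\}$. Fix a real, smooth, compactly supported $f$ that equals $0$ on $[-\tfrac14,\tfrac14]$ and $1$ on $[\tfrac34,\tfrac54]$. Then $Q=f(M)$ is smooth in $x$, and $\|Q-M_0\|\le0.42$.

By Eq. (14), the constant projector $\mathbf P=\bigoplus_jP_j$ commutes with $M(x)$. It therefore commutes with $Q$ and $dQ$, and $\mathbf PQ$ is a projector. We compare it with $\Pi(x)=|\chi\rangle\langle\chi|\otimes P(x)$:

$$
\mathbf PQ-\Pi=\mathbf P(Q-M_0)+\big(\mathbf P-1\otimes P(x)\big)M_0 .
$$

The range of $M_0$ involves only sites with $x\in O_j$, so each term has norm at most $0.42$. Since $\|\mathbf PQ-\Pi\|<1$, the map $\Pi$ is an isomorphism from the range of $\mathbf PQ$ onto its own range, continuously in $x$. The latter bundle is isomorphic to that of $P$.

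We may therefore evaluate Eq. (1) with $\mathbf PQ$ in place of $P$. For any projector $q$, the form $dq\wedge dq$ commutes with $q$, so $(q\,dq\wedge dq)^{\wedge n}=q\,(dq)^{\wedge2n}$. For $q=\mathbf PQ$ this equals $\mathbf PQ\,(dQ)^{\wedge2n}$. Taking the trace block by block gives the sum in Eq. (6).

The form $Q(dQ)^{\wedge2n}$ commutes with $\mathbf P$, so $[K_j,P_j]=0$. Taking the adjoint reverses $2n$ one-forms and produces a sign $(-1)^n$. This cancels the sign from conjugating $i^n$, so $K_j$ is Hermitian.

Outside $O_j$, the $j$-th row and column of $M$ vanish. Because $f(0)=0$, so do those of $Q$. The integral defining $K_j$ thus runs over $O_j$, where $M$ involves only the neighbours of $j$.

### Transport and readout

Set $V_{jl}=W_{jl}(W_{jl}^\dagger W_{jl})^{-1/2}$. By Eq. (14), this is unitary, with $P_jV_{jl}=V_{jl}P_l$ and $V_{lj}=V_{jl}^\dagger$. Let $V_j$ be the product of links along the tree from $x_0$ to $x_j$. Retraced edges cancel, so

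$$
U(\theta)=\prod_jV_j^\dagger e^{-i\theta K_j}V_j ,
$$

ordered by first visit. Each factor preserves the range of $P_0$ and has determinant $e^{-i\theta\,\mathrm{tr}(P_jK_j)}$ there. The state $|\Psi_0\rangle$ is multiplied by the product of these determinants. With Eq. (6), this proves Eq. (7).

In the Kramers case, $\Theta$ commutes with $W_{jl}$ because $p_t=p_{-t}$. Extended by complex conjugation on the site index, it commutes with $M$ and $Q$. For even $n$ the factor $i^n$ is real, so $\Theta$ commutes with $K_j$. Kramers' theorem then makes $K_j$ a scalar on the two-dimensional range of $P_j$. That scalar is $\tfrac12\mathrm{tr}(P_jK_j)$, which proves Eq. (8).

We show below that $\|K_j\|\lesssim1$, so $|C_n|\lesssim kJ$. Take a cyclic pointer with $\mathcal N>2\,n!\max|C_n|$ positions, prepared at position zero. Let its momentum $u=0,\dots,\mathcal N-1$ select $\theta=2\pi\,n!\,u/\mathcal N$. Equation (7) then shifts its position by the integer $n!\,C_n$, which can be read unambiguously. For Eq. (8) we double $\theta$. In both cases $|\theta|\le4\pi\,n!$.

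### Circuits and their delay

A *circuit* $\mathcal C$ is a finite sequence of $H$-independent gates on control registers and of *calls*

$$
\sum_b|b\rangle\langle b|\otimes e^{-iH(x_b)t_b},\qquad t_b\in h\mathbb Z .
$$

The control state $b$ also selects the copy. Let $\mathcal C_\omega$ be the same circuit with each term of each call multiplied by $e^{i\omega|t_b|}$.

We say that an $H$-dependent unitary $U$ has *delay at most $D$* if, for every $\varepsilon>0$, some circuit obeys

$$
\big\|\mathcal C_\omega(\psi\otimes|0\rangle)-U\psi\otimes|0\rangle\big\|\le\varepsilon+D|\omega| \tag{15}
$$

for all admissible $H$, all real $\omega$ and all unit vectors $\psi$. Here $|0\rangle$ is the initial state of the work registers, and $U$ may act on other control registers as well as on the system.

The following rules follow directly from Eq. (15).

- Control gates have delay zero, and an echo of duration $t$ has delay at most $2|t|$.
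- Delays add under products.
- A controlled choice among unitaries has at most the largest of their delays.
- $U^\dagger$ obeys the same bound as $U$, because the reversed circuit at frequency $\omega$ is $(\mathcal C_{-\omega})^\dagger$.

Now fix a time unit $\tau$. We write $\|X\|_\tau\le\alpha$ if $X$ is a limit, uniformly in $H$, of finite sums $\sum_ia_iU_i$ in which $U_i$ has delay at most $D_i$ and

$$
\sum_i|a_i|\,(1+D_i/\tau)^2\le\alpha .
$$

This norm dominates the operator norm and is unchanged by taking adjoints. It is submultiplicative, since $1+u+v\le(1+u)(1+v)$ for $u,v\ge0$. It obeys the triangle inequality for the uniformly convergent series and integrals used below.

We need the following converse:

$$
X\text{ unitary and }\|X\|_\tau\le\alpha\quad\Longrightarrow\quad X\text{ has delay at most }16\alpha^2\tau . \tag{16}
$$

To prove it, let $m$ be the least odd integer with $\beta=1/\sin(\pi/2m)\ge\alpha$. Since $\beta\ge2m/\pi$ and $\alpha\ge1$, we have $m\le4\alpha$. Take an approximant $X'=\sum_ia_iU_i$, absorbing phases so that $a_i\ge0$. Add the terms $+1$ and $-1$ with equal weights, so that $\sum_ia_i=\beta$. Define

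$$
|a\rangle=\sum_i\sqrt{a_i/\beta}\,|i\rangle,\qquad \mathsf S=\sum_i|i\rangle\langle i|\otimes U_i,\qquad \mathsf R=1-2|a\rangle\langle a| .
$$

Then $\langle a|\mathsf S|a\rangle=X'/\beta$. We use oblivious amplitude amplification²⁰˒²¹, which states that the corresponding block of $(-\mathsf S\mathsf R\mathsf S^\dagger\mathsf R)^{(m-1)/2}\mathsf S$ is obtained by replacing each singular value $\sin\phi$ of $X'/\beta$ with $\sin m\phi$. As $X'\to X$, this block tends uniformly to the unitary $X$. The sequence therefore maps $|a\rangle\psi$ to $|a\rangle X\psi$ with arbitrarily small error.

Let $\mathsf D=\sum_iD_i|i\rangle\langle i|$. It commutes with $\mathsf S$, and $\|\mathsf D|a\rangle\|^2\le\tau^2\alpha/\beta\le\tau^2$. Hence $\|\mathsf D\mathsf R\varphi\|\le\|\mathsf D\varphi\|+2\tau$ for any unit vector $\varphi$. The ideal state entering the $r$-th use of $\mathsf S$ or $\mathsf S^\dagger$ thus obeys $\|\mathsf D\varphi\|\le(2r-1)\tau$.

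Replacing that use by its circuit at frequency $\omega$ changes the state by at most $\varepsilon+|\omega|\,\|\mathsf D\varphi\|$, by Eq. (15) applied in each orthogonal branch $i$. Summing over the $m$ uses gives $m\varepsilon+m^2\tau|\omega|$. This proves Eq. (16).

### Delay of the local operations

Let $X$ be Hermitian with $\|X\|_\tau\le\alpha$, and let $r=\max(1,\lceil|s|\alpha\rceil)$. The Taylor series gives $\|e^{isX/r}\|_\tau\le e$. Applying Eq. (16) to each of the $r$ factors shows that $e^{isX}$ has delay at most $120(1+|s|\alpha)\tau$. In particular,

$$
\|e^{isX}\|_\tau\lesssim(1+|s|\alpha)^2 .
$$

For a smooth, compactly supported $f$, we have $f(X)=\int\hat f(s)\,e^{isX}ds$ and

$$
\partial f(X)=\int ds\;is\hat f(s)\int_0^1du\;e^{iusX}(\partial X)\,e^{i(1-u)sX}.
$$

Since $\hat f$ decays faster than any power,

$$
\|f(X)\|_\tau\le c(f,\alpha),\qquad \|\partial f(X)\|_\tau\le c(f,\alpha)\,\|\partial X\|_\tau . \tag{17}
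$$

Now fix a site $j$ and take $\tau=1/\Delta_j$. Every echo between neighbours of $j$ has $g\ge3\Delta_j/4$, so

$$
\|W_{ll'}\|_\tau\le\sum_tp_t(1+2|t|/\tau)^2\le(1+56/3)^2<400 .
$$

For $x\in O_j$, the matrix $M(x)$ acts on the system and on a register listing the $\lesssim1$ neighbours of $j$. Each matrix unit $|l\rangle\langle l'|$ on this register is an average of two control gates. Therefore $\|M\|_\tau\lesssim1$ and $\|\partial M\|_\tau\lesssim1/\rho_j$. By Eq. (17), the same bounds hold for $Q$ and $\partial Q$. Integrating over $O_j$ gives

$$
\big\|\,|j\rangle\langle j|\otimes K_j\big\|_\tau\lesssim\rho_j^{-2n}\,\mathrm{vol}(O_j)\lesssim1 .
$$

With the register prepared in $|j\rangle$, it follows that $e^{-i\theta K_j}$ has delay $\lesssim1/\Delta_j$ for $|\theta|\le4\pi\,n!$.

Similarly, $V_{jl}=W_{jl}\,f_1(W_{jl}^\dagger W_{jl})$, where $f_1$ is a fixed smooth, compactly supported function equal to $u^{-1/2}$ on $[\tfrac12,1]$. Equations (16) and (17) give this link a delay $\lesssim1/\Delta_j$.

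Each site meets $\lesssim1$ edges of the tree. By Eq. (13), the pointer-controlled operation $U(\theta)^{\otimes k}$ has delay $D\lesssim T_*$. None of these constants depends on $N$, $\Lambda$ or $h$.

### Running the circuit for a fixed time

Take a circuit obeying Eq. (15), with gates $G_0,\dots,G_m$ separated by $m$ calls. In branch $b$, call $i$ lasts $\ell_{ib}$ ticks of length $h$. Add a location register whose states are *bins* $u=1,\dots,\nu$ and *delay-line positions* $(i,r)$.

At step $u$, let the gates $G_i$ act only when the location is bin $u$. Let $X_i$ be the cyclic permutation, controlled by $b$,

$$
u\to(i,1)\to(i,2)\to\dots\to(i,\ell_{ib})\to u ,
$$

which is the identity if $\ell_{ib}=0$. Step $u$ consists of the $H$-independent unitary $G_mX_m\cdots G_1X_1G_0$, followed by one tick. During the tick, a branch at location $(i,r)$ evolves under the signed Hamiltonian specified by call $i$ and by $b$. Branches in bins do not evolve. The $\nu$ steps take a time $T=\nu h$.

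An amplitude entering line $i$ receives exactly $\ell_{ib}$ ticks, and it rejoins the circuit $\ell_{ib}$ steps later. Write $\mathcal C_\omega=\sum_{\ell\ge0}\mathcal C^{(\ell)}e^{i\omega h\ell}$. If the initial state is $\sum_u\phi_u|u\rangle\otimes\xi$, with $\xi=\psi\otimes|0\rangle$, then bin $u$ finally contains $\sum_\ell\phi_{u-\ell}\,\mathcal C^{(\ell)}\xi$.

For the analysis, imagine continuing with further empty bins until the lines have drained. This does not alter the first $\nu$ bins. It therefore changes neither the overlap with the target $\phi\otimes U\psi\otimes|0\rangle$ nor the distance from it. The Fourier transform of the drained output is $\hat\phi(\omega)\,\mathcal C_\omega\xi$, with $|\omega|\le\pi/h$.

On this interval, $|\omega|\le(\pi/2h)|1-e^{i\omega h}|$. By Parseval's identity and Eq. (15), the distance from the target is at most

$$
\varepsilon+\frac{\pi D}{2h}\Big(\sum_{u\in\mathbb Z}|\phi_u-\phi_{u-1}|^2\Big)^{1/2}.
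$$

Choose $\phi_u\propto\sin[\pi u/(\nu+1)]$ for $1\le u\le\nu$, and zero otherwise. The square root then equals $2\sin[\pi/2(\nu+1)]\le\pi/\nu$. For small $\varepsilon$, the distance is at most $\varepsilon+\pi^2D/2T\le5D/T$. The target has a definite pointer position, so Eq. (9) follows.

### Lower bound on the measurement time

We use a weighted, continuous-time form of the adversary method¹³˒²⁶. The protocol may apply any $H$-independent operation, including operations on the system, and it may know $H(x_0)$ completely.

By Bott's theorem²⁷, there is a stable bundle on the $2n$-sphere with $C_n=1$. It is represented by a rank-$n$ projector on $\mathbb C^{2n}$, because the Schubert cells of the infinite Grassmannian that lie outside $\mathrm{Gr}_n(\mathbb C^{2n})$ have dimension at least $2n+2$ (ref. 12). We can thus fix a smooth rank-$n$ projector $\mathsf p(y)$ on $\mathbb R^{2n}$ with $C_n=1$. We take it equal to a constant $\mathsf p_\infty$ outside a compact subset of the open unit ball that avoids the origin. Let $\lambda$ be its Lipschitz constant, and choose $\kappa_n$ so that

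$$
\kappa_n\left(\tfrac12+4\lambda/\epsilon\right)\le1 .
$$

Construct the mesh with $\kappa_nL$ in place of $L$, so that $\rho_j=\epsilon\Delta_j/\kappa_nL$. Equation (13) still holds. Split $\mathbb C^N$ into $B=\lfloor k/n\rfloor\ge k/2n$ blocks of dimension $2n$ and a remainder. Put a constant projector of rank $k-nB$ on the remainder, which is possible because $N\ge2k$.

Assign a bit $z_i$ to each pair $i=(j,a)$ of a site and a block. In block $a$, let $P_z$ equal $\mathsf p(y/\rho_j)$ on $B(x_j,\rho_j)$ whenever $z_{(j,a)}=1$, where $y$ denotes oriented normal coordinates. Let it equal $\mathsf p_\infty$ elsewhere. Define

$$
H_z(x)=\Delta(x)\left[\tfrac12-P_z(x)\right].
$$

The gap is $\Delta(x)$. The Lipschitz constant is at most $\kappa_nL/2+(2\Delta_j)(2\lambda/\rho_j)\le L$, so $H_z$ is admissible. Moreover, $H_z(x_0)$ does not depend on $z$, and $C_n=\sum_iz_i$.

Defer all measurements to the end, and let $\psi_z(t)$ be the total state. With $z$ uniformly random and $z\oplus i$ denoting a flip of bit $i$, define

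$$
\Phi(t)=\mathbb E_z\sum_{i=(j,a)}\Delta_j^{-1}\,\mathrm{Re}\,\langle\psi_z|\psi_{z\oplus i}\rangle .
$$

Let $\Pi_i$ project onto the branches in which the selected point lies in $B(x_j,\rho_j)$ and the selected copy lies in block $a$. These projectors are mutually orthogonal. The total Hamiltonians for $z$ and $z\oplus i$ differ by an operator supported on $\Pi_i$, of norm at most $2\Delta_j$. Operations independent of $H$ preserve overlaps. Hence

$$
|\dot\Phi|\le2\,\mathbb E_z\sum_i\|\Pi_i\psi_z\|\,\|\Pi_i\psi_{z\oplus i}\|\le2\,\mathbb E_z\sum_i\|\Pi_i\psi_z\|^2\le2 .
$$

Initially all overlaps equal one. Flipping a bit changes $C_n$, so success with probability $2/3$ requires every final overlap to have modulus at most $2\sqrt2/3$. Therefore

$$
T\ge\tfrac12\Big(1-\tfrac{2\sqrt2}3\Big)B\sum_j\Delta_j^{-1}\gtrsim T_* ,
$$

which completes the proof of Eq. (4).

### Bounds at the transition

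Write $\boldsymbol r=\boldsymbol x+r_{\rm off}\boldsymbol e$, with $|\boldsymbol x|=r_0$ and $|\boldsymbol e|=1$. The gap is at least $|r_{\rm off}-r_0|\ge\delta$. It is also at least the distance from $\boldsymbol x$ to the ray along $-\boldsymbol e$. That distance is $r_0\sin(s/r_0)$ for $s\le\pi r_0/2$ and $r_0$ beyond, so it is at least $s/\pi$. The gap is thus at least $(\delta+s)/5$.

The profile $\gamma(\delta+s)$ obeys our assumptions with $R=r_0$. Equation (11) follows from $dV\le2\pi^2s^3ds$, and repetition gives the upper bound in Eq. (12).

For the converse we use the two-constants theorem²⁸ in the following form. Suppose that $G$ is entire, bounded by $A$ on a disc, and bounded by $a\le A$ on an interval inside it. At any other point of the open disc, $|G|\le a^\mu A^{1-\mu}$. Here $\mu\in(0,1)$ is the harmonic measure of the interval, which is unchanged by rescaling.

Take Eq. (2) with $r_{\rm off}=r_0+z$. Choose the base point $r_0\boldsymbol e$, where the doublet does not depend on $z$. Let $q(z)$ be the probability of reporting $C_2\ne0$. For complex $z$, the evolved state is entire and has norm at most $e^{T|\mathrm{Im}\,z|/2}$. Hence $q$ extends to an entire function with $|q(z)|\le e^{T|\mathrm{Im}\,z|}$.

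Success requires $q\le\eta$ on $[\delta,2\delta]$ and $q(-\delta)\ge1-\eta$. Applying the theorem on $|z|<3\delta$ gives

$$
3\delta T\ge\mu\log(1/\eta)+\log(1-\eta),
$$

with an absolute constant $\mu>0$. This proves the lower bound in Eq. (12).

### Predetermined sequences of settings

Take $\Delta$ constant, and use a single block of the family $P_z$ above. Let $P^{(0)}$ have no bits set, and let $P^{(j)}$ have only bit $j$ set. Define

$$
H_v=2\Delta\Big[\tfrac12-P^{(0)}-\sum_jv_j\big(P^{(j)}-P^{(0)}\big)\Big].
$$

Let $I_0=[0,\tfrac14]$ and $I_1=[\tfrac78,1]$. If $v_j\in I_{z_j}$ for all $j$, then $H_v$ is within $\Delta/2$ of $2H_z$. It is admissible and has $C_n=\sum_jz_j$.

Suppose the schedule spends a time $t_j$ in $B(x_j,\rho_j)$. Let $Y(v)$ be the expectation of $(-1)^{\text{answer}}$. It is bounded by one for real $v$. As above, it is entire and of exponential type at most $\sigma_j=4\Delta t_j$ in $v_j$.

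For a function of one variable, set $\mathcal Ly=\tfrac12(\mathrm{avg}_{I_0}\,y-\mathrm{avg}_{I_1}\,y)$. Success implies $\mathcal L^{\otimes J}Y\ge1/3$. We claim that every entire $y$ of type at most $\sigma$, real and bounded on the real axis, obeys

$$
|\mathcal Ly|\le\big(1-c_1e^{-c_2\sigma}\big)\sup_{\mathbb R}|y| , \tag{18}
$$

with absolute constants $c_1,c_2>0$.

To see this, normalize the supremum to one. The Phragmén–Lindelöf theorem²⁹ then gives $|y(z)|\le e^{\sigma|\mathrm{Im}\,z|}$. Put $q=(1-y)/2$ and $\mathcal Ly=1-\zeta$. Since $0\le q\le1$ on the real axis, $\mathrm{avg}_{I_0}\,q\le\zeta$ and $\mathrm{avg}_{I_1}\,q\ge1-\zeta$.

The function $G(z)=8\int_0^{1/8}q(z+u)\,du$ is therefore at most $2\zeta$ on $[0,\tfrac18]$, while $G(\tfrac78)\ge1-\zeta$. If $\zeta<1/2$, the two-constants theorem on $|z|<2$ gives $\tfrac12\le(2\zeta)^\mu e^{2\sigma}$. In either case $\zeta\ge c_1e^{-c_2\sigma}$. Repeating the argument for $-y$ proves Eq. (18).

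Applying Eq. (18) to one variable at a time, and using convexity with $\sum_jt_j\le T$, gives

$$
\tfrac13\le\prod_j\big(1-c_1e^{-c_2\sigma_j}\big)\le\exp\!\big(-c_1J\,e^{-4c_2\Delta T/J}\big).
$$

Thus $T\gtrsim(J/\Delta)\log J$ for large $J$. Since $J\asymp\Delta T_*/k$, this is Eq. (10), with a constant that may depend on $k$.
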